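# Optimal Accuracy of the Floquet-Magnus Expansion and Superexponential Prethermalization in Driven Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated Floquet-Magnus (FM) expansion is known to describe a periodically driven many-body system with an error exponentially small in the frequency $\omega$. We determine the best possible exponent. For $k$-body Hamiltonians with local interaction strength $J$, let $\nu=\omega/[2(k-1)J]$. We prove that the error per period, relative to the driving amplitude, is at most $\exp[-(1-o(1))\pi\nu/2]$ in general. For spin chains whose interactions span at most $k$ consecutive sites, it is at most $\exp[-(1-o(1))\nu\ln\nu]$. Both bounds are nonperturbative in the driving and carry over to local observables and energy absorption. Explicit models show that neither exponent can be improved, even if the FM truncation is replaced by any other static Hamiltonian close to the time average. In particular, the shortest possible heating time of a driven chain is $J^{-1}\exp[(1+o(1))\nu\ln\nu]$.

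## I. Introduction

### A. Physical background

An interacting system under periodic driving is expected to heat up eventually. At high frequency the heating is slow, and a static effective Hamiltonian governs a long transient. The length of this transient limits how long a Floquet-engineered state can be observed.

Kuwahara, Mori and Saito (KMS) [1] proved that a truncation of the FM expansion reproduces the evolution over one period with an error $e^{-c\omega/J}$. Exponential bounds on heating and on local dynamics were also obtained in Ref. [2], and by Abanin, De Roeck, Ho and Huveneers [3,4]. Ref. [5] reviews the subject, and Ref. [6] gives a recent exponential bound for the related static problem. To our knowledge, the nonperturbative bounds for these systems are all at best exponential, also in one dimension, and none has been matched by an example.

Linear response suggests that more is true. In a chain, complex-time evolution of local operators has no singularity [7], and the linear-response absorption rate decays faster than any exponential [8]. Avdoshkin and Dymarsky [9] showed that, in a nearest-neighbor chain with bond strength $J$, local matrix elements across an energy difference $\omega$ are at most $\exp[-(\omega/2J)\ln(\omega/J)+O(\omega/J)]$. In two dimensions, by contrast, singularities can occur at finite imaginary time [10]. These results concern the undriven Hamiltonian. They control neither the higher orders in the driving nor the effective Hamiltonian.

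Two questions therefore remain. Does the superexponential behavior of chains survive at finite driving amplitude? And what is the true exponent, for chains and for generic few-body systems? This paper answers both.

### B. Outline of the framework

Let $H(t)=H(t+T)$ and $\hbar=1$. The FM terms $\Omega_n$ are defined by the following identity of formal power series in $\zeta$ [11]:

$$
\mathcal T e^{-i\zeta\int_0^TH(t)dt}=\exp\Big[-i\sum_{n\ge0}(\zeta T)^{n+1}\Omega_n\Big].\tag{1}
$$

We denote the left-hand side at $\zeta=1$ by $U_{\rm F}$, and set

$$
H_{\rm F}^{(n)}=\sum_{m=0}^nT^m\Omega_m,\qquad U_{\rm F}^{(n)}=e^{-iH_{\rm F}^{(n)}T}.
$$

Table I compares our bounds with earlier ones.

**Table I.** Leading behavior of $\ln(1/\text{error})$ for two-body interactions, with $\omega=2\pi/T$.

| Result | Exponent | Attained |
|---|---|---|
| KMS [1] | $0.0017\,\omega/J$ | no |
| Ref. [2] (observables and energy) | $0.0069\,\omega/J$ | no |
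| Ref. [3] (chains) | $c\,\omega/J$ | no |
| This work, generic | $(\pi/4)\,\omega/J$ | yes |
| This work, chains | $(\omega/2J)\ln(\omega/J)$ | yes |

As in KMS, we switch on the driving one local piece at a time. The gain comes from new bounds on $\Omega_n$. In the generic case we replace the counting of nested commutators by a recursion that removes one spin at a time. For chains we show that the part of the expansion which spans $\ell$ bonds is of size $(C/\ell)^\ell$, almost up to the point where those bonds can absorb one quantum $\omega$. Both bounds hold for non-Hermitian interactions. This lets us pass from the terms to the truncation error by Schwarz's lemma, with no loss in the exponent.

Section II states the results, Sec. III discusses their consequences, and Sec. IV lists open problems. The theorems are proved in Sec. V, and the bounds on $\Omega_n$ in the appendices.

## II. Setup and main results

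### A. Few-body Hamiltonians

We use the setting of Ref. [1]. There are $N$ spins of arbitrary finite dimension, and $H(t)=H_0+V(t)$ with

$$
H_0=\sum_{|X|\le k}h_X,\qquad V(t)=\sum_{|X|\le k}v_X(t),\qquad 
\sum_{X\ni i}\big(\|h_X\|+\|v_X(t)\|\big)\le J\tag{2}
$$

for all $i$ and $t$. Here $k\ge2$, and the Hermitian operators $h_X$ and $v_X(t)$ act on the spin set $X$. The time dependence need only be periodic and measurable. A bar denotes the average over one period. We define

$$
V_0=\sum_X\overline{\|v_X\|},\qquad \omega=\frac{2\pi}{T},\qquad \lambda=2(k-1)J,\qquad \nu=\frac{\omega}{\lambda}.
$$

These conventions differ from those of KMS, who use $\omega=1/T$ and $\lambda=2kJ$.

In the **generic case** we assume only (2). In the **chain case** the spins lie on an open line and each $X$ is contained in $k$ consecutive sites. We set

$$
\begin{array}{lll}
\text{generic:}&\sigma_n=\pi/2,&n_0=\lfloor\pi\nu/2\rfloor,\\[2pt]
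\text{chain:}&\sigma_n=\ln(n+2),&n_0=\lfloor\nu\ln\nu\rfloor,
\end{array}\tag{3}
$$

and $\varepsilon_\delta=e^{-(1-\delta)n_0}$ for $0<\delta<1$. The constants $C$ and $\nu_0$ depend only on $k$ and $\delta$. They do not depend on $N$, the spin dimension, or the driving protocol.

### B. Growth of the FM terms

We need the bound on $\Omega_n$ in a slightly more general form. An *admissible family* is a finite family $\{g_x(t)\}$ of bounded, measurable, $T$-periodic matrices. Each carries a nonempty label set $X_x$ of at most $k$ sites, and we require

$$
[g_x(t),g_y(t')]=0\ \text{ if }X_x\cap X_y=\emptyset,\qquad
\sum_{x:\,X_x\ni i}|g_x|\le J,\qquad |g_x|:=\overline{\|g_x\|}.
$$

In the chain case each $X_x$ lies in $k$ consecutive sites. The $g_x$ need not be Hermitian, and they need not act only on $X_x$. We say that $x$ *touches* $i$ if $i\in X_x$.

For a set $S$ of indices, let $\Omega_n[S]$ be the FM terms of $H_S(t)=\sum_{x\in S}g_x(t)$, and let $\mathcal V(S)=\sum_{x\in S}|g_x|$.

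**Lemma 1.** For every $\delta>0$, every admissible family, all $S\subset S'$ and all $n\ge0$,

$$
T^n\big\|\Omega_n[S']-\Omega_n[S]\big\|\le C\,\mathcal V(S'\setminus S)\;n!\,\Big(\frac{e^{\delta}}{\sigma_n\nu}\Big)^n.\tag{4}
$$

The generic case is proved in Appendices A and B, and the chain case in Appendix C.

The operators $h_X$ and $v_X(t)$, counted as separate terms, form an admissible family. Taking $S$ to be the set of all $h_X$, and $S'$ the whole family, bounds $T^n\|\Omega_n\|$ for $n\ge1$ with $\mathcal V=V_0$.

Since $n/\sigma_n$ is increasing, we have $n\le\sigma_n\nu$ for $n\le n_0$ and $\nu\ge e$. Stirling's bound then gives

$$
\frac{n!}{(\sigma_n\nu)^n}\le e(n+1)e^{-n}\Big(\frac{n}{\sigma_n\nu}\Big)^n\le e(n+1)e^{-n}\qquad(n\le n_0).\tag{5}
$$

For $n\ge1$ the factor $(n/\sigma_n\nu)^n$ is also at most $n/\nu$. Summing (4) with $\delta=1/2$ therefore yields

$$
\|H_{\rm F}^{(n_0)}-\bar H\|\le CV_0/\nu.\tag{6}
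$$

### C. Transient dynamics of the whole system

**Theorem 1.** In both cases, for $0<\delta<1$ and $\nu\ge\nu_0$,

$$
\|U_{\rm F}-U_{\rm F}^{(n_0)}\|\le V_0T\,e^{-(1-\delta)n_0}.\tag{7}
$$

The proof is in Sec. V B.

After a time $t=mT$ the error is at most $V_0t\,\varepsilon_\delta$. The corresponding bound of KMS for one period is $6V_0T\,2^{-\lfloor1/(32kJT)\rfloor}$. Under the same assumption (2), our exponent is asymptotically larger by the factor $16\pi^2k/[(k-1)\ln2]$, which is about 456 for $k=2$. For chains the ratio grows like $\ln\nu$.

### D. Transient dynamics of local observables

For global driving $V_0$ is proportional to $N$, so one has to look at a finite region. For $t=mT$, let $O(t)$ and $O^{(n_0)}(t)$ be the Heisenberg evolutions of $O$ under $U_{\rm F}$ and $U_{\rm F}^{(n_0)}$.

**Theorem 2.** Let $\nu\ge\nu_0$ and let $O$ act on a spin set $L$. In both cases,

$$
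\|O(T)-O^{(n_0)}(T)\|\le2J|L|T\,\varepsilon_\delta\|O\|.\tag{8}
$$

In the chain case, if $L$ is an interval, then for all $t=mT$,

$$
\|O(t)-O^{(n_0)}(t)\|\le C\,Jt\,(|L|+Jt+n_0)\,\varepsilon_\delta\|O\|.\tag{9}
$$

The proof is in Sec. V C. Thus $H_{\rm F}^{(n_0)}$ describes local measurements on an arbitrarily long chain up to $Jt=\exp[(\tfrac12-\delta)\nu\ln\nu]$.

### E. Energy absorption

**Theorem 3.** In both cases, for $\nu\ge\nu_0$ and $t=mT$,

$$
\|U_{\rm F}^{-m}\bar HU_{\rm F}^{m}-\bar H\|\le V_0\Big(\frac C\nu+Jt\,\varepsilon_\delta\Big).\tag{10}
$$

The proof is in Sec. V D. Since $V_0\le JN$, the energy density of every initial state is nearly constant as long as $Jt\ll e^{(1-\delta)n_0}$.

### F. Optimality

**Theorem 4.** Fix $k\ge2$, $\delta>0$ and either of the two cases. For every sufficiently large $\nu$ there is a system of that case, with $\bar V=0$ and $0<V_0\le J$, such that

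$$
\|U_{\rm F}-e^{-iH'T}\|\ge V_0T\,e^{-(1+\delta)n_0}\tag{11}
$$

for every Hermitian $H'$ with $\|H'-H_0\|\le1/T$.

In the chain case, this system also has a product state whose energy $\langle H_0\rangle$ has risen by at least $J$ per spin at some time $t=mT\le J^{-1}e^{(1+\delta)n_0}$.

The proof is in Sec. V E. By (6), $H_{\rm F}^{(n_0)}$ is one of the allowed $H'$, so the exponents in Theorem 1 are sharp. Uncoupled copies of the chain example heat equally fast, so the second statement extends to arbitrarily long chains.

## III. Relations to physical phenomena

**1. Prethermalization in one dimension.** Theorems 3 and 4 show that the shortest time in which a chain can absorb an energy $J$ per spin is $J^{-1}\exp[(1+o(1))\nu\ln\nu]$. A heating time $e^{c\omega/J}$ fitted to data on a finite-range chain therefore cannot be the asymptotic law. For $k=2$ our exponent equals that of the static matrix-element bound of Ref. [9].

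The example of Sec. V E shows the mechanism. One step changes the energy by at most about $\lambda$, so absorbing one quantum takes $\nu$ steps. A connected region of a chain can grow only at its ends, and the energy denominators then produce a factor $1/\nu!$.

**2. Strong driving.** Suppose that all $v_X$ have zero mean and that $\sum_{X\ni i}\|h_X\|\le J_0$ with $0<J_0\le J$. Then the generic case of Theorems 1–3 holds with $\lambda=2(k-1)J_0$, provided $C$ and $\nu_0$ may also depend on $J/J_0$. Indeed, the exponent in Appendix B enters only through Lemma 3, which is applied to the averages $\bar g_x$. The conjugations in Sec. V A enlarge $J_0$ and $J$ by the same factor.

The guaranteed exponent is therefore independent of the driving amplitude. This parallels Treschev's theorem for classical systems, where the complex-time flow of the averaged system fixes the exponent [12].

**3. Operator growth.** Counting connected nested commutators for $k=2$ controls complex-time evolution up to a radius that tends to $1/(2J)$ at large coordination number [9]. Lemma 3 gives the radius $\pi/(4J)$ on every graph. A factor $\pi/2$ is familiar from the relation between Lanczos coefficients and infinite-temperature correlation functions [13]. Here it appears in the operator norm.

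**4. Digital simulation.** A Trotter product formula is a piecewise constant drive. For a chain, Theorems 1–3 show that it follows a static Hamiltonian with an error of order $\exp[-cT^{-1}\ln(1/JT)]$ per step, where $c=(1-o(1))\pi/[(k-1)J]$.

## IV. Summary and future perspective

We have found the optimal exponent for the accuracy of a static effective Hamiltonian. It is $\pi\nu/2$ for generic few-body systems and $\nu\ln\nu$ for chains, and the truncated FM expansion attains it in both cases.

Several problems remain. First, our results are asymptotic. The threshold $\nu_0$ produced by the proof is large, so the explicit bounds of Refs. [1,2] are still needed at moderate frequencies. Second, the examples in Theorem 4 are tuned to the frequency. They settle the worst case, and a fixed model may heat more slowly. Third, the generic example has unbounded coordination number and a total driving amplitude of order $J$. The optimal constant on $\mathbb Z^D$ with $D\ge2$, and a matching bound on the heating of the energy density there, are open.

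## V. Methods

### A. Basic lemma on the decomposed Floquet operator

In this section $\{g_x\}$ consists of the operators $h_X$ and $v_X(t)$. For complex $\zeta$, let $U_S(t;\zeta)$ be the propagator of $\zeta H_S(t)$, and let

$$
K_S(\zeta)=\sum_{n=0}^{n_0}\zeta^{n+1}T^n\Omega_n[S].
$$

Following the decomposition of KMS, we compare, for $S\subset S'$,

$$
\mathcal U_{S,S'}(\zeta)=U_S(T;\zeta)^{-1}U_{S'}(T;\zeta),\qquad
\mathcal U^{(n_0)}_{S,S'}(\zeta)=e^{iTK_S(\zeta)}e^{-iTK_{S'}(\zeta)}.
$$

**Lemma 2.** For $\nu\ge\nu_0$,

$$
\|\mathcal U_{S,S'}(1)-\mathcal U^{(n_0)}_{S,S'}(1)\|\le\mathcal V(S'\setminus S)\,T\varepsilon_\delta .
$$

*Proof.* Put $\rho=e^{1-\delta}$ and $\kappa=e^{\delta/4}$, and let $|\zeta|\le\rho$. Call an invertible operator $B$ *tame* if $\|B^{-1}OB\|\le\kappa\|O\|$ for every $O$ that acts on one of the sets $X_x$.

If $B$ is tame, then $\{B^{-1}g_xB\}$ is admissible with strength $\kappa J$, and its FM terms are $B^{-1}\Omega_n[S]B$. We apply Lemma 1 to this family, with $\delta/4$ in place of $\delta$, and use (5). This gives

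$$
\|B^{-1}(K_{S'}-K_S)B\|\le\Sigma\,\mathcal V(S'\setminus S),\qquad
\Sigma:=\kappa\rho C\sum_{n\ge0}e(n+1)e^{-\delta n/2}.\tag{12}
$$

We may assume $C\ge1$, so that $\Sigma\ge\kappa\rho$. Since $JT=\pi/[(k-1)\nu]$, we can choose $\nu_0$ so that $2\Sigma kJT<\delta/4$.

We claim that $B_t=e^{-itK_S}$ is tame for $0\le t\le T$. Let $O$ act on $X_x$, and let $S_0$ consist of the terms of $S$ that touch no site of $X_x$. Then $K_{S_0}$ commutes with $O$, so $O_t=B_t^{-1}OB_t$ obeys

$$
\partial_tO_t=i\,[B_t^{-1}(K_S-K_{S_0})B_t,\,O_t].
$$

We have $\mathcal V(S\setminus S_0)\le kJ$. As long as $B_t$ has been tame, (12) gives $\|O_t\|\le e^{2\Sigma kJt}\|O\|$. This factor is strictly below $\kappa$ for $t\le T$, so the claim follows by continuity. The same argument shows that $U_S(t;\zeta)$ is tame. In that case $K_S-K_{S_0}$ is replaced by $\zeta(H_S-H_{S_0})(t)$, whose conjugate has norm at most $\kappa\rho kJ$.

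Now let $S'=S\cup\{x\}$. The operators $\mathcal U_{S,S'}$ and $\mathcal U^{(n_0)}_{S,S'}$ are time-ordered exponentials with generators

$$
\zeta\,U_S^{-1}g_xU_S\qquad\text{and}\qquad e^{itK_S}(K_{S'}-K_S)e^{-itK_S}.
$$

By tameness, each generator has integrated norm at most $\Sigma|g_x|T\le1$. Each exponential is therefore within $2\Sigma|g_x|T$ of the identity for $|\zeta|\le\rho$. Their difference is entire in $\zeta$, and by (1) it is $O(\zeta^{n_0+2})$. Schwarz's lemma gives

$$
\|\mathcal U_{S,S'}(1)-\mathcal U^{(n_0)}_{S,S'}(1)\|\le4\Sigma\,|g_x|T\rho^{-n_0-2}.
$$

Running the argument with $\delta/2$ in place of $\delta$, and increasing $\nu_0$, absorbs the factor $4\Sigma$. For general $S'$ we add the terms one at a time. All factors are unitary at $\zeta=1$, so the errors add. ∎

### B. Proof of Theorem 1

Let $S$ be the set of all $h_X$, and $S'$ the whole family. Then $K_S(1)=H_0$ and $U_S(T;1)=e^{-iH_0T}$, while $\mathcal V(S'\setminus S)=V_0$. Lemma 2 gives (7). ∎

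### C. Proof of Theorem 2

Let $S$ consist of the terms that touch no site of $L$, and let $S'$ be the whole family. Both $U_S$ and $K_S$ commute with $O$. Hence $O(T)$ and $O^{(n_0)}(T)$ are the conjugates of $O$ by $\mathcal U_{S,S'}(1)$ and $\mathcal U^{(n_0)}_{S,S'}(1)$. Since $\mathcal V(S'\setminus S)\le J|L|$, Lemma 2 gives (8).

The step from one period to many is that of Ref. [1]. We use the Lieb-Robinson bound for time-dependent finite-range chains in the following form [14]. There is a constant $c=c(k)$ such that, for $t'\le t$, the operator $O(t')$ is within $c|L|e^{cJt-l/c}\|O\|$ of an operator of norm at most $\|O\|$ that acts within distance $l$ of $L$.

Some $l\le C(|L|+Jt+n_0)$ makes this error at most $JT\varepsilon_\delta\|O\|$. By telescoping, the left-hand side of (9) is at most the sum of the one-period errors of $O(jT)$ for $0\le j<m$. By (8), each of these is at most $2JT(|L|+2l+1)\varepsilon_\delta\|O\|$. ∎

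### D. Proof of Theorem 3

We keep the notation of Sec. V A, and write $U$ and $K$ for $U_S(T;\zeta)$ and $K_S(\zeta)$ of the whole family. By (1), the entire function $U^{-1}KU-K$ is $O(\zeta^{n_0+2})$.

To bound it for $|\zeta|\le\rho$, split $K=\zeta H_0+(K-\zeta H_0)$. By (12) with $B=U$ and $B=1$, the second part contributes at most $2\Sigma V_0$. For the first part we use $[H(t),H_0]=[V(t),H_0]$ and the tameness of the propagator at all intermediate times:

$$
|\zeta|\,\|U^{-1}H_0U-H_0\|\le2\rho^2\kappa^2kJTV_0\le\Sigma V_0.
$$

By Schwarz's lemma, $H_{\rm F}^{(n_0)}$ changes by at most $3\Sigma V_0\rho^{-n_0-2}$ in one period. Using $\delta/2$ in place of $\delta$, this is at most $V_0JT\varepsilon_\delta$ for large $\nu$. Summing over $m$ periods and applying (6) twice gives (10). ∎

### E. Proof of Theorem 4

Let $Z=e^{-iH_0T/2}$. If $\|H'-H_0\|\le1/T$, then $Z$ is within $1/2$ of $e^{-iH'T/2}$, which commutes with $e^{-iH'mT}$. Hence

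$$
\|[U_{\rm F}^m,Z]\|\le2m\,\|U_{\rm F}-e^{-iH'T}\|+1 .
$$

To prove (11), it therefore suffices to find a system with $V_0\le J$ and an integer $m$ such that

$$
\|[U_{\rm F}^m,Z]\|\ge\tfrac32,\qquad 4JmT\le e^{(1+\delta)n_0}.\tag{13}
$$

In both constructions $\eta>0$ is a small constant that depends only on $\delta$.

**Chain case.** The model is a clock of Feynman's type [15] in a linear potential. Take three-level spins with basis states $0,1,*$ on the sites $0,\dots,(k-1)L$, where now $L=\lceil\nu/(1-2\eta)\rceil+1$. For $1\le j\le L$, let

$$
\tau_j=|1\cdots1\,*\rangle\langle*\,0\cdots0|
$$

act on the $k$ sites $(k-1)(j-1),\dots,(k-1)j$. Let $D_i$ equal $-1$ on the state $0$ of site $i$, and $+1$ on the other two states. Define

$$
H_0=\frac{\Delta}{2(k-1)}\sum_iD_i+\eta J\sum_{j=2}^L(\tau_j+\tau_j^\dagger),\qquad
V(t)=\eta J\,(e^{-i\omega t}\tau_1+e^{i\omega t}\tau_1^\dagger),
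$$

where $\Delta$ lies in the interval $[\omega/(L+\frac14),\,\omega/(L-\frac14)]$. For large $\nu$ we have $J\le\Delta\le(1-2\eta)\lambda$. Thus (2) holds, and $V_0=\eta J$.

For $0\le j\le L$, let $|j\rangle$ be the product state with $*$ at site $(k-1)j$, with $1$ on all sites to its left and $0$ on all sites to its right. These states span an invariant subspace. Multiplying the amplitude of $|0\rangle$ by $e^{-i\omega t}$ removes the time dependence. On this subspace, therefore, $U_{\rm F}^m=e^{-iAmT}$ up to a phase. Here $A$ is tridiagonal, with diagonal $(\omega,\Delta,2\Delta,\dots,L\Delta)$ and all off-diagonal entries equal to $\eta J$.

The entries $\omega$ and $L\Delta$ differ by at most $\Delta/4$, and they exceed all other diagonal entries by at least $3\Delta/4$. The off-diagonal part has norm at most $2\eta\Delta$. So the normalized eigenvectors $\psi_\pm$ of the two largest eigenvalues $E_+>E_-$ lie within $O(\eta)$ of the span of $|0\rangle$ and $|L\rangle$.

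By the Perron-Frobenius theorem, $E_+$ is simple, and $\psi_+$ can be chosen positive and continuous in $\Delta$. At the two ends of the interval for $\Delta$, it is within $O(\eta)$ of $|0\rangle$ and of $|L\rangle$, respectively. We can thus choose $\Delta$ so that $\langle0|\psi_+\rangle=\langle L|\psi_+\rangle$. Then

$$
\psi_\pm=(|0\rangle\pm|L\rangle)/\sqrt2+O(\eta).
$$

Cramer's rule gives $\langle0|(E-A)^{-1}|L\rangle=(\eta J)^L/\det(E-A)$. Taking the residue at $E_+$, we find

$$
(\eta J)^L=\langle0|\psi_+\rangle\langle\psi_+|L\rangle\prod_{E\ne E_+}(E_+-E)\le(E_+-E_-)(2\omega)^{L-1},
$$

where the product runs over the other eigenvalues of $A$. Let $m$ be the integer nearest to $\pi/[(E_+-E_-)T]$. Then

$$
\ln(JmT)\le(L-1)\ln\frac{2\omega}{\eta J}+O(1)=\frac{1+o(1)}{1-2\eta}\,\nu\ln\nu,
$$

which gives the second condition in (13).

Since $(E_+-E_-)T=O(1/\nu)$, the state $U_{\rm F}^m|0\rangle$ equals $|L\rangle$ up to a phase and an error $O(\eta+1/\nu)$. Up to a common phase, $Z|0\rangle=|0\rangle+O(1/\nu)$ and $Z|L\rangle=-|L\rangle+O(1/\nu)$. Hence $\|[U_{\rm F}^m,Z]|0\rangle\|\ge2-O(\eta+1/\nu)$, which gives the first condition.

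The energy gained is $L\Delta[1-O(\eta+1/\nu)]$. Per spin this is $2J[1-O(\eta+1/\nu)]\ge J$.

**Generic case.** Take $D$ layers of qubits, where layer $l$ consists of $M^l$ groups of $k-1$ qubits. For a group $c$, let $\tau_c=|0\cdots0\rangle\langle1\cdots1|$. Define

$$
C_l=\frac{2}{M^l}\sum_{c\in\text{layer }l}\tau_c,\qquad Y_l=\frac{C_l-C_l^\dagger}{2i},\qquad B=\frac{Y_2-Y_1}2,
$$

$$
H_0=(1-\eta)J\sum_{l<D}\ \sum_{i\in\text{layer }l}\sigma_i^z\,Y_{l+1},\qquad V(t)=J\cos(\omega t)\,B .
$$

All terms are at most $k$-body, and the strength at each qubit is at most $(1-\eta)J+kJ/M$. So (2) holds for large $M$, and $V_0=2J/\pi$.

We first show that the evolution under $H_0$ becomes classical. Put $\lambda'=(1-\eta)\lambda$. For $l<D$ the Heisenberg equation under $H_0$ is

$$
\dot C_l=i\lambda'C_lY_{l+1}+r_l,\qquad\|r_l\|\le\lambda'/M .
$$

The remainder $r_l$ comes from the coupling to layer $l-1$, and we used $\|[Y_l,C_l]\|\le2M^{-l}$.

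Let $\phi_l(t)$ solve $\dot\phi_l=\lambda'\sin\phi_{l+1}$. Let $\psi$ be the state in which each group of layer $l$ is in $(|0\cdots0\rangle+e^{i\phi_l(0)}|1\cdots1\rangle)/\sqrt2$. Let $e_l(t)$ be the larger of $\|(C_l(t)-e^{i\phi_l(t)})\psi\|$ and $\|(C_l^\dagger(t)-e^{-i\phi_l(t)})\psi\|$. Then $e_l(0)=M^{-l/2}$ and $e_l\le3$. We have

$$
\partial_t(C_l-e^{i\phi_l})=i\lambda'\sin\phi_{l+1}\,(C_l-e^{i\phi_l})+i\lambda'C_l\,(Y_{l+1}-\sin\phi_{l+1})+r_l .
$$

The first term only generates a phase. The adjoint equation has the same form, because $C_l$ commutes with $Y_{l+1}$. Therefore $e_l(t)\le M^{-1/2}+\lambda't/M+2\lambda'\int_0^te_{l+1}$. Iterating this inequality gives

$$
e_l(t)\le\Big(\frac1{\sqrt M}+\frac{\lambda't}{M}\Big)e^{2\lambda't}+3\,\frac{(2\lambda't)^{D-l}}{(D-l)!}.\tag{14}
$$

On any fixed time interval, $e_1$ and $e_2$ thus tend to zero as $D,M\to\infty$.

We choose the solution with $\phi_{l+2}=-\phi_l$ and $\phi_2(0)=-\phi_1(0)=\arcsin a$, where $0<a<1$. Then $p=\phi_1+\phi_2$ obeys the pendulum equation $\ddot p=-\lambda'^2\sin p$, with $p(0)=0$ and $\dot p(0)=2a\lambda'$. The classical value of $B$ is $b=\dot p/(2\lambda')$. It is a Jacobi elliptic function with Fourier series [16]

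$$
b(t)=a\,{\rm cn}(\lambda't,a)=\frac{\pi}{\mathsf K}\sum_{j\ge0}\frac{\cos(\nu_j\lambda't)}{\cosh(\nu_j\mathsf K')},\qquad\nu_j=\frac{(2j+1)\pi}{2\mathsf K}.
$$

Here $\mathsf K$ and $\mathsf K'$ are the complete elliptic integrals of modulus $a$. As $a\to1$, we have $\mathsf K\to\infty$ and $\mathsf K'\to\pi/2$.

Fix $\mathsf K_*$ so that $\mathsf K\ge\mathsf K_*$ implies $\mathsf K'\le(1+\eta)\pi/2$. For large $\nu$ we can choose $\mathsf K\in[\mathsf K_*,\mathsf K_*+1]$ such that $\omega=\nu_j\lambda'$ for some $j$. The period $4\mathsf K/\lambda'$ of $b$ is then a multiple of $T$. In each such period, the phase $\varphi(t)=J\int_0^t\cos(\omega t')\,b(t')\,dt'$ grows by

$$
\frac{2\pi J}{\lambda'\cosh(\mathsf K'\omega/\lambda')}.
$$

After a whole number of these periods we thus reach a time $t=mT$ with

$$
\varphi(t)=\frac\pi2+o(1),\qquad Jt\le C\exp\Big[\frac{1+\eta}{1-\eta}\cdot\frac{\pi\nu}{2}\Big].
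$$

This gives the second condition in (13).

With $t$ fixed, we now take $D$ and $M$ large. Duhamel's formula in the interaction picture gives

$$
\|U_{\rm F}^m\psi-e^{-i\varphi(t)}e^{-iH_0t}\psi\|\le J\int_0^t\|(B(t')-b(t'))\psi\|\,dt',
$$

which is arbitrarily small by (14). For the initial state $Z\psi$, the function $b$ is shifted by $T/2$, which reverses the sign of $\varphi(t)$. So $\|[U_{\rm F}^m,Z]\psi\|$ is arbitrarily close to $2|\sin\varphi(t)|=2-o(1)$. This proves (13). ∎

## Appendix A: Complex-time evolution of static Hamiltonians

Call $(S,S')$ a *cavity pair* if $S$ is obtained from $S'$ by deleting all terms that touch one given site. For an admissible family, put

$$
E_{S,S'}(s)=e^{-s\bar H_S}e^{s\bar H_{S'}}.
$$

Operators of this type go back to Araki [7].

**Lemma 3.** Define $y(r)$ for $0\le r<\pi/(2\lambda)$ by $\sinh[2(k-1)y(r)]=\tan(\lambda r)$. For every cavity pair and every complex $s$ with $|s|<\pi/(2\lambda)$,

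$$
\|E_{S,S'}(s)^{\pm1}\|\le e^{y(|s|)}.
$$

*Proof.* The function $y$ solves $y'=J\cosh[2(k-1)y]$ with $y(0)=0$. We absorb the phase of $s$ into the $g_x$, so that $s\ge0$, and use induction on the number of terms in $S'$. The case $S=S'$ is trivial. Otherwise,

$$
\partial_sE=uE,\qquad u=\sum_{x\in S'\setminus S}e^{-s\bar H_S}\,\bar g_x\,e^{s\bar H_S}.
$$

Fix $x\in S'\setminus S$. One site of $X_x$ is touched by no term of $S$. We delete the terms that touch the other sites of $X_x$, one site at a time. This gives sets $S=S_0\supset S_1\supset\dots\supset S_j$ with $j\le k-1$, and $\bar H_{S_j}$ commutes with $\bar g_x$. Hence

$$
e^{-s\bar H_S}\,\bar g_x\,e^{s\bar H_S}=\Gamma^{-1}\bar g_x\Gamma,\qquad\Gamma=E_{S_j,S_{j-1}}\cdots E_{S_1,S_0}.\tag{A1}
$$

By induction, the spectrum of $P=\Gamma^\dagger\Gamma$ lies in $[e^{-2(k-1)y},e^{2(k-1)y}]$. As in the proof of the Kantorovich inequality, every unit vector $\psi$ satisfies

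$$
|\langle\psi,\Gamma^{-1}\bar g_x\Gamma\psi\rangle|
\le\|\bar g_x\|\sqrt{\langle\psi,P^{-1}\psi\rangle\langle\psi,P\psi\rangle}
\le\|\bar g_x\|\Big\langle\psi,\frac{P+P^{-1}}2\psi\Big\rangle
\le\|\bar g_x\|\cosh[2(k-1)y].
$$

Summing over $x$ gives $|\langle\psi,u\psi\rangle|\le y'$. Thus $\big|\partial_s\ln\|E\chi\|\big|\le y'$ for every nonzero vector $\chi$. Integrating bounds both $E$ and $E^{-1}$. ∎

## Appendix B: Proof of Lemma 1 in the generic case

We use units with $J=1$ and fix $0<\gamma<\beta<\pi/(2\lambda)$. We introduce a slow time $s$, as in the method of multiple scales, and show that the driven problem is a small perturbation of Lemma 3 in a suitable norm.

### 1. Two-time formulation

Let $\theta=\omega t$ and let $z$ be a formal variable. Let $U_S(\theta)$ solve $i\partial_\theta U_S=zH_SU_S$ with $U_S(0)=1$. By (1), $U_S(2\pi)=e^{-2\pi izF_S}$, where $F_S=\sum_n(2\pi z)^n\Omega_n[S]$. Hence

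$$
W_S(\theta,s)=U_S(\theta)\,e^{(s+iz\theta)F_S}
$$

is a formal series in $s$ and $z$ whose coefficients are $2\pi$-periodic in $\theta$. It satisfies $\mathcal DW_S=zH_SW_S$, where $\mathcal D=i\partial_\theta+z\partial_s$.

For $S\subset S'$, put $G=G_{S,S'}=W_S^{-1}W_{S'}$. Then

$$
\mathcal DG=z\,uG,\qquad u=\sum_{x\in S'\setminus S}W_S^{-1}g_xW_S,\qquad G(0,s)=e^{-sF_S}e^{sF_{S'}}.\tag{B1}
$$

At $z=0$ we have $G=E:=E_{S,S'}$. If $u^0$ denotes $u$ at $z=0$, then $\partial_sE=\overline{u^0}E$.

Write $G=RY$, where $Y=\bar G$, so that $\bar R=1$. Averaging (B1) over $\theta$ and substituting back gives

$$
\partial_sY=dY,\qquad\mathcal DR=z\,(uR-Rd),\qquad d:=\overline{uR},\qquad Y(0)=R(0,0)^{-1}.\tag{B2}
$$

### 2. Norms

Let $M$ be a large integer, to be chosen last. For $f=\sum_{a,b}f_{ab}(\theta)s^az^b$ and $0\le r\le\beta$, define

$$
\|f\|_r=\sum_{a,b\ge0}r^a\gamma^b\,\frac{(M+a)!}{(M+a+b)!}\,\sup_\theta\|f_{ab}(\theta)\|.
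$$

Define $|f|_r$ in the same way, with the supremum replaced by the average over $\theta$. Both quantities increase with $r$. The ratio of factorials equals $\prod_{j=1}^b(M+a+j)^{-1}$, from which one checks the following on monomials:

$$
\|fg\|_r\le\|f\|_r\|g\|_r,\qquad|fg|_r,\ |gf|_r\le|f|_r\|g\|_r,\qquad
\Big\|\int_0^sf\,ds'\Big\|_r\le\int_0^r\|f\|_{r'}dr',
$$

$$
|zf|_\beta\le\frac\gamma M|f|_\beta,\qquad\|z\partial_sf\|_\beta\le\frac\gamma\beta\|f\|_\beta .
$$

For the last inequality, note that $z\partial_s$ multiplies the norm of $s^az^b$ by $(\gamma/\beta)\,a/(M+a)$.

On functions of zero mean, $(i\partial_\theta)^{-j}$ is the normalized convolution with $\sum_{m\ne0}e^{im\theta}/(-m)^j$. This kernel is bounded by $\pi$ for $j=1$ and by $\pi^2/3$ for $j\ge2$. So, on series of zero mean, $\mathcal D^{-1}=\sum_{j\ge0}(-z\partial_s)^j(i\partial_\theta)^{-j-1}$ satisfies

$$
\|\mathcal D^{-1}zf\|_\beta\le\epsilon\,|f|_\beta,\qquad\epsilon:=\frac{4\gamma}{M(1-\gamma/\beta)}.\tag{B3}
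$$

Suppose that $|u|_\beta\le C_1$ and $12\epsilon C_1\le1$. By (B2), $R=1+\mathcal D^{-1}z(uR-R\,\overline{uR})$, which determines $R$ order by order in $z$. If the part of $R$ up to some order has norm at most $2$, then by (B3) the part of $R-1$ up to the next order has norm at most $6\epsilon|u|_\beta\le1/2$. By induction,

$$
\|R-1\|_\beta\le6\epsilon|u|_\beta,\qquad\|Y(0)-1\|_\beta\le12\epsilon|u|_\beta,\qquad\|d\|_\beta\le2|u|_\beta .\tag{B4}
$$

Picard iteration of $\partial_sY=dY$ gives $\|Y-Y(0)\|_\beta\le2(e^{2\beta|u|_\beta}-1)$. Consequently

$$
\|Y\|_\beta\le2e^{2\beta C_1},\qquad\|G-1\|_\beta\le C_2|u|_\beta,\tag{B5}
$$

where $C_2$ depends only on $\beta$ and $C_1$.

### 3. Uniform bound for cavity pairs

By Lemma 3 and Cauchy's estimate, there is $A=A(k,\beta)\ge1$ such that $\|E^{\pm1}\|_\beta\le A$ for all cavity pairs. This constant does not depend on $M$, because $E$ does not contain $z$.

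We claim that, for suitable $q$ and $M$, every cavity pair satisfies

$$
\|G-E\|_r\le\chi(r):=\frac{e^{q(r-\beta)}}{2A}\qquad(0\le r\le\beta).\tag{B6}
$$

By the Neumann series, (B6) implies $\|G^{\pm1}\|_\beta\le2A$ and $\|G^{-1}-E^{-1}\|_r\le2A^2\chi(r)$.

We use induction on the number of terms in $S'$, the case $S=S'$ being trivial. Exactly as in (A1), $W_S^{-1}g_xW_S=\Gamma^{-1}g_x\Gamma$, where $\Gamma$ is a product of at most $k-1$ operators $G$ of smaller cavity pairs. The induction hypothesis therefore gives

$$
|u|_\beta\le C_1,\qquad|u-u^0|_r\le C_1\chi(r),
$$

where $C_1\ge(2A)^{2k}$ depends only on $A$ and $k$.

Assume $12\epsilon C_1\le1$. Since $d-\overline{u^0}=\overline{u(R-1)}+\overline{u-u^0}$, Eq. (B4) gives

$$
\|d-\overline{u^0}\|_r\le6\epsilon C_1^2+C_1\chi(r).
$$

By variation of constants,

$$
G-E=(R-1)Y+E\Big[Y(0)-1+\int_0^sE^{-1}\big(d-\overline{u^0}\big)Y\,ds'\Big].
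$$

Using (B4), (B5) and $\int_0^r\chi\le\chi(r)/q$, we obtain

$$
\|G-E\|_r\le C_3\,\big(\epsilon+\chi(r)/q\big),
$$

where $C_3$ is independent of $q$ and $M$. Choose $q=2C_3$. Then choose $M$ so large that $C_3\epsilon\le\chi(0)/2$ and $12\epsilon C_1\le1$. This closes the induction, with constants that depend only on $k$, $\beta$ and $\gamma$.

### 4. Extraction of the FM terms

It suffices to prove (4) for $S'=S\cup\{x\}$. In this case $u=\Gamma^{-1}g_x\Gamma$, where $\Gamma$ is a product of at most $k$ operators $G$ of cavity pairs. So $|u|_\beta\le(2A)^{2k}|g_x|\le C_1$, and (B5) gives $\|G-1\|_\beta\le C|g_x|$.

By (B1), the coefficient of $sz^n$ in $G$ at $\theta=0$ is $(2\pi)^n(\Omega_n[S']-\Omega_n[S])$. Therefore

$$
T^n\|\Omega_n[S']-\Omega_n[S]\|\le\frac{C|g_x|}{\beta(\gamma\omega)^n}\,\frac{(M+1+n)!}{(M+1)!}\le\frac{C|g_x|}{\beta}\,\frac{(n+1)^{M+1}\,n!}{(\gamma\omega)^n}.
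$$

Take $\gamma=e^{-\delta/2}\pi/(2\lambda)$ and $\beta=e^{-\delta/4}\pi/(2\lambda)$. Since $(n+1)^{M+1}\le Ce^{\delta n/2}$, this is (4). ∎

## Appendix C: Proof of Lemma 1 in the chain case

### 1. Expansion over intervals

Divide the chain into cells of $k-1$ sites. Let $H_b(t)$ be the sum of the terms of $S$ whose leftmost site lies in cell $b$. These terms touch only the cells $b$ and $b+1$. Since $(k-1)JT=\pi/\nu$, the operators $A_b=-i(\nu/\pi)H_b$ satisfy

$$
\int_0^T\|A_b(t)\|\,dt\le1,\qquad[A_b(t),A_{b'}(t')]=0\quad\text{for }|b-b'|\ge2.\tag{C1}
$$

Introduce one formal variable $\xi_b$ for each cell. Let $U(t,t')$ solve $\partial_tU=\sum_b\xi_bA_b(t)U$ with $U(t',t')=1$, and write

$$
\Xi=\log U(T,0)=\sum_{\mathbf m}\xi^{\mathbf m}\,\Xi_{\mathbf m}.
$$

The support of the multi-index $\mathbf m$ is $\{b:m_b>0\}$, and its degree is $|\mathbf m|=\sum_bm_b$. The coefficient $\Xi_{\mathbf m}$ vanishes unless the support is an interval. Indeed, setting one $\xi_b$ to zero splits $U$ into two commuting factors, whose logarithms add.

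For an integer $\ell$ and numbers $z>0$ and $\mu\ge1$, define

$$
\phi_I=\sum_{\operatorname{supp}\mathbf m=I}z^{|\mathbf m|}\|\Xi_{\mathbf m}\|,\qquad
\mathcal N_\mu=\max_a\sum_{p=1}^{\ell}\mu^p\,\phi_{[a,a+p-1]} .
$$

**Lemma 4.** Assume (C1), and let $0<\delta<1/4$ and $\ell\ge\ell_0(\delta)$. For $z=(1-2\delta)\pi/\ell$ and $\mu=\delta^2\ell/(8\pi)$, we have $\mathcal N_\mu\le\delta$.

*Proof.* After relabeling, it suffices to bound the sum for $a=1$, with $\xi_b=0$ outside $[1,\ell]$. For a series $f$ whose monomials have supports of the form $[1,r]$, put

$$
\|f\|_\mu=\sum_{\mathbf m}z^{|\mathbf m|}\mu^{|\operatorname{supp}\mathbf m|}\|f_{\mathbf m}\|.
$$

The sum in question is at most $\|\xi_1\partial_{\xi_1}\Xi\|_\mu$. The standard formula for the derivative of the exponential [11] gives

$$
\xi_1\partial_{\xi_1}\Xi=\sum_{j\ge0}\frac{B_j}{j!}\operatorname{ad}_\Xi^j\Theta,\qquad
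\Theta=\xi_1\int_0^TU(T,t)A_1(t)U(T,t)^{-1}dt,\tag{C2}
$$

where the Bernoulli numbers satisfy $|B_j|/j!\le4(2\pi)^{-j}$.

We first bound $\Theta$. Expand its integrand in time-ordered commutators. By (C1), the coefficient of $\xi^{\mathbf m}$ has norm at most $\|A_1(t)\|\prod_b2^{m_b}/m_b!$, and it vanishes unless $\{1\}\cup\operatorname{supp}\mathbf m$ is an interval. Since $z\mu\le\delta^2/8$, for large $\ell$ we obtain

$$
\|\Theta\|_\mu\le z\mu\,e^{2z}\sum_{r\ge0}\big[\mu(e^{2z}-1)\big]^r\le2z\mu\le\delta^2/4.\tag{C3}
$$

Next we bound $\operatorname{ad}_\Xi$ on the series $f=\operatorname{ad}_\Xi^j\Theta$. A coefficient with support $[1,r]$ commutes with one of support $[a,a+p-1]$ unless $a\le r+1$. In that case the support grows by $\max\{0,p-(r+1-a)\}$, so the weight grows by a factor of at most $1+\mu^p\mu^{-(r+1-a)}$. There are at most $\ell$ values of $a$, and $\mu\ge2$ for large $\ell$. Summing over $a$ and $p$ gives

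$$
\|\operatorname{ad}_\Xi f\|_\mu\le2(\ell\mathcal N_1+2\mathcal N_\mu)\|f\|_\mu.\tag{C4}
$$

For a single cell, $U-1$ is majorized by $e^z-1$, so $\phi_{\{b\}}\le-\ln(2-e^z)$. Hence $\mathcal N_1\le-\ln(2-e^z)+\mathcal N_\mu/\mu^2$.

We now use induction on the degree. Suppose that $\mathcal N_\mu\le\delta$ holds for the part of $\Xi$ of degree less than $n$. For that part, and for $\ell\ge\ell_0(\delta)$,

$$
\ell\mathcal N_1+2\mathcal N_\mu\le(1-2\delta)\pi+2\delta+O_\delta(1/\ell)\le(1-\delta)\pi .
$$

Since $\Theta$ has no constant term, the right-hand side of (C2) up to degree $n$ involves only that part of $\Xi$. By (C3) and (C4), its norm is at most $4\sum_j(1-\delta)^j\,\delta^2/4=\delta$. This closes the induction. ∎

### 2. Bound at fixed order

Let $\Xi_{n,I}$ be the sum of the coefficients $\Xi_{\mathbf m}$ of degree $n$ and support $I$, and put $\eta=\delta^2/(8\pi)$. For $|I|=\ell\ge\ell_0$, Lemma 4 gives

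$$
\|\Xi_{n,I}\|\le[(1-2\delta)\pi]^{-n}\,\ell^n\,(\eta\ell)^{-\ell}.
$$

For every $\alpha>0$ we have $\ell^n\le n!\,\alpha^{-n}e^{\alpha\ell}$ and $[e^\alpha/(\eta\ell)]^\ell\le\exp(e^\alpha/\eta)$. With $\alpha=(1-\delta)\ln(n+1)$, the last factor is $e^{o(n)}$. For $|I|<\ell_0$, Lemma 4 with $\ell=\ell_0$ gives $\|\Xi_{n,I}\|\le\ell_0^n$.

Since $\delta$ is arbitrary, for every $\delta>0$ there is a constant $C$ such that, for all $I$ and all $n\ge1$,

$$
\|\Xi_{n,I}\|\le a_n:=C\,n!\,\Big(\frac{e^{\delta/2}}{\pi\ln(n+1)}\Big)^n.\tag{C5}
$$

### 3. Dependence on one term

By (1), $-iT^n\Omega_{n-1}[S]=(\pi/\nu)^n\sum_I\Xi_{n,I}$. Let $x\notin S$ with $|g_x|>0$, and add $\zeta g_x$ to $H_S$, where

$$
|\zeta|\le r:=1+\frac{(k-1)J}{n|g_x|}.
$$

The integrals in (C1) then stay below $1+1/n$. By homogeneity, (C5) still holds with an extra factor $(1+1/n)^n\le e$.

Only intervals of length at most $n$ that contain the cell of $x$ depend on $\zeta$, and there are at most $n^2$ of them. So $\sum_I\Xi_{n,I}$ differs from its value at $\zeta=0$ by at most $2en^2a_n$ on the disk $|\zeta|\le r$. By Schwarz's lemma, the difference at $\zeta=1$ is at most $2en^2a_n/r$. Therefore

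$$
T^{n-1}\big\|\Omega_{n-1}[S\cup\{x\}]-\Omega_{n-1}[S]\big\|\le2e\,n^3a_n\,(\pi/\nu)^{n-1}|g_x| .
$$

We have $\ln(n+1)=\sigma_{n-1}$, and the powers of $n$ are absorbed by $Ce^{\delta n/2}$. Adding the terms of $S'\setminus S$ one at a time gives (4). ∎

## References

1. T. Kuwahara, T. Mori and K. Saito, Ann. Phys. **367**, 96 (2016); arXiv:1508.05797.
2. T. Mori, T. Kuwahara and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016).
3. D. A. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Phys. Rev. B **95**, 014112 (2017).
4. D. A. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
5. W. W. Ho, T. Mori, D. A. Abanin and E. G. Dalla Torre, Ann. Phys. **454**, 169297 (2023).
6. M. Gallone, arXiv:2604.13781.
7. H. Araki, Commun. Math. Phys. **14**, 120 (1969).
8. D. A. Abanin, W. De Roeck and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015).
9. A. Avdoshkin and A. Dymarsky, Phys. Rev. Research **2**, 043234 (2020); arXiv:1911.09672.
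10. G. Bouch, arXiv:1011.1875.
11. S. Blanes, F. Casas, J. A. Oteo and J. Ros, Phys. Rep. **470**, 151 (2009).
12. D. Treschev, *Continuous averaging in dynamical systems*, arXiv:math/0304459.
13. D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, Phys. Rev. X **9**, 041017 (2019).
14. S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
15. R. P. Feynman, Found. Phys. **16**, 507 (1986).
16. *NIST Digital Library of Mathematical Functions*, Secs. 22.11 and 22.19.
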